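\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}_{\mathbf{1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\restatename}{}
\newtheorem*{innerrestate}{\restatename}
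\newenvironment{restate}[1]{\renewcommand{\restatename}{#1}\begin{innerrestate}}{\end{innerrestate}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{\Large The central charges allowed by a Frobenius-Perron dimension field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every number field $\K$ we determine the multiplicative central charges of the modular tensor categories whose Frobenius-Perron dimension lies in $\K$. They are exactly the roots of unity of order dividing $2w_2(\K)/3$. This makes a bound of Gannon and Schopieray optimal for each field and removes its pseudounitarity hypothesis. We then remove the spherical structure as well. Every Witt class of nondegenerately braided fusion categories contains a modular tensor category, and central charge extends to a homomorphism on the whole Witt group which obeys the same optimal bound. It follows that the Ising classes form a direct factor of the Witt subgroup attached to $\K$ if and only if $\sqrt2\notin\K$. The case $\K=\Q$ was conjectured by Gannon and Schopieray.
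\end{abstract}

\section*{Introduction}

The multiplicative central charge $\xi(\cC)=\exp(2\pi ic/8)$ of a modular tensor category $\cC$ is a root of unity whose order is limited by the arithmetic of the dimensions in $\cC$. Two number fields are relevant:
\[
\K_0:=\Q(\FP(\cC))\qquad\text{and}\qquad\LL:=\Q(\dim(X):X\in\cC).
\]
When $\LL=\Q$, Coste and Gannon \cite{CG99} and Dong, Lin and Ng \cite{DLN} showed that $\xi(\cC)^8=1$. Gannon and Schopieray \cite[Corollary 3.2]{GS} extended this to all fields. Let $f(n)$ be the largest $m$ such that the exponent of $(\Z/m\Z)^\times$ divides $n$. They prove that the order of $\xi(\cC)$ divides $f(2N)/3$, where $N$ is the exponent of $\Gal(\LL/\Q)$. For pseudounitary $\cC$ they also give the bound $2f(2N)/3$, where $N$ is now the exponent of $\Gal(\K_0/\Q)$.

We find the exact bounds, with no positivity assumption. The starting point is that $\FP(\cC)$ detects when a Galois conjugate $\hat\sigma(\one)$ of the tensor unit is invertible, even if $\cC$ is not Galois conjugate to a pseudounitary category.

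\begin{restate}{Lemma \ref{main}(a)}
Let $\cC$ be a modular tensor category and $\sigma\in\Gal(\Qb/\Q)$. Then $\FP(\hat\sigma(\one))^2=\FP(\cC)/\sigma(\FP(\cC))$.
\end{restate}

To state the consequences, let $\mu_n$ be the group of $n$th roots of unity and $\Q_n:=\Q(\cos(2\pi/n))$. For a number field $\K\subset\mathbb{C}$ and a prime $p$, let $\nu_p(\K)$ be the largest $\nu\geq0$ with $\cos(2\pi/p^\nu)\in\K$, and put
\[
w(\K):=2\prod_pp^{\nu_p(\K)}.
\]
This multiple of $24$ is the invariant $w_2(\K)$ of algebraic $K$-theory.

\paragraph{Application 1.} Our main result identifies the central charges that each field allows.

\begin{restate}{Theorem \ref{sharp}}
Let $\K$ be a number field. As $\cC$ ranges over all modular tensor categories,
\begin{itemize}
\item[(a)] $\{\xi(\cC):\FP(\cC)\in\K\}=\mu_{2w(\K)/3}$, and
\item[(b)] $\{\xi(\cC):\dim(X)\in\K\text{ for all }X\in\cC\}=\mu_{w(\K)/3}$.
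\end{itemize}
Every value is attained by a unitary category.
\end{restate}

For instance, if $p\geq5$ is prime and $p^a$ divides the denominator of $c$, then $\cos(2\pi/p^a)\in\K_0$. Figure \ref{fig} compares (a) with the earlier bound. The theorem also shows that the bounds of \cite{GS} are the best ones depending only on $N$, which answers \cite[Question 6.8]{GS} (Corollary \ref{tight}).

The inclusion $\subset$ in (b) is implicit in the proof of \cite[Proposition 3.1]{GS}. The closest later work is by Schopieray \cite{Sch2}, in the pseudounitary setting. Section 3.3 there uses the invertibility of $\hat\sigma(\one)$ to obtain $2c\in\Z$ for weakly integral categories, which is the case $\K=\Q$ of our argument for (a). Section 6 there bounds orders of twists using cyclotomic conductors, by means of the cyclotomic case of Lemma \ref{arith}.

\begin{figure}[H]
\[
\begin{array}{|c|c|c|}
\hline \K_0 & \text{Bound of \cite{GS} (pseudounitary)} & \text{Bound of Theorem \ref{sharp}}\\\hline\hline
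\Q & 16 & 16\\\hline
\Q(\sqrt2) & 160 & 32\\\hline
\Q(\sqrt5) & 160 & 80\\\hline
\text{any other real quadratic field} & 160 & 16\\\hline
\Q_{13} & 43680 & 208\\\hline
\Q_{61} & 4542938400 & 976\\\hline
\end{array}
\]
\caption{Bounds for the order of $\xi(\cC)$}\label{fig}
\end{figure}

\paragraph{Application 2.} Applied to Drinfeld centers, the main lemma shows that $\K_0$ governs categorical dimensions in every fusion category. In particular $\dim(\cC)\in\K_0$ (Proposition \ref{catdim}), which answers \cite[Question 6.3]{GS}.\footnote{Statement numbers in \cite{GS} refer to the 2019 preprint. We have not consulted the journal version. As described in \cite{Sch1}, it also treats categorical dimensions, so Proposition \ref{catdim} may overlap with it.} The smaller field $\Q(\dim(\cC))$ cannot replace $\K_0$ in Theorem \ref{sharp}: every root of unity is the central charge of a category of integer global dimension (Example \ref{global}).

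\paragraph{Application 3.} Let $\cW$ be the Witt group of nondegenerately braided fusion categories, and $\cW_\K$ the subgroup of classes having a representative with Frobenius-Perron dimension in $\K$ \cite[Section 4]{GS}. In \cite[Lemma 5.27]{DMNO}, central charge is made into a homomorphism on the subgroup of pseudounitary classes. For a general class, even the existence of a spherical structure is in question. We prove that every Witt class contains a modular tensor category (Theorem \ref{cover}), and deduce the following.

\begin{restate}{Theorem \ref{witt}(a)}
Central charge extends from the pseudounitary classes to a homomorphism $\Xi:\cW\to\mathbb{C}^\times$ such that $\Xi(\cW_\K)=\mu_{2w(\K)/3}$ for every number field $\K$.
\end{restate}

Freed, Scheimbauer and Teleman \cite{FST} define a reduced central charge on a finite extension of $\cW$, using fully local field theories. The Witt invariance of $\xi^4$, one step of our proof, should be compared with their construction.

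\paragraph{Application 4.} Let $s\cW_\K$ be the analogue of $\cW_\K$ for slightly degenerate categories, and $\cW_{Ising}\cong\Z/16\Z$ the subgroup generated by the Ising categories. Conjecture 6.9 of \cite{GS} asserts that $\cW_\Q\to s\cW_\Q$ is onto and that $\cW_\Q\cong s\cW_\Q\times\cW_{Ising}$. Surjectivity is a consequence of the theorem of Johnson-Freyd and Reutter \cite{JFR}. The homomorphism $\Xi$ decides the splitting for every field.

\begin{restate}{Corollary \ref{split}}
For every number field $\K$ the sequence $1\to\cW_{Ising}\to\cW_\K\to s\cW_\K\to1$ is exact. It splits if and only if $\sqrt2\notin\K$.
\end{restate}

\section{Preliminary notions}

All categories are over $\mathbb{C}$ and all number fields lie in $\Qb\subset\mathbb{C}$. Facts quoted without a reference are in \cite{EGNO}.

\subsection{Fusion categories and their centers}

Write $\cO(\cC)$ for the set of isomorphism classes of simple objects of a fusion category $\cC$, and $K(\cC)$ for its Grothendieck ring, with structure constants $N_{XY}^Z$. The global dimension $\dim(\cC)=\sum_{X\in\cO(\cC)}|X|^2$ is totally positive. If $\cC$ is spherical and $X$ is simple, then $d_X:=\dim(X)$ is nonzero and totally real, and $d_X^2=|X|^2$.

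The double dual functor defines an action of $\Z/2\Z$ on any fusion category $\cC$. Its equivariantization is the \emph{sphericalization} $\tilde\cC$ \cite[Section 7.21]{EGNO}, a spherical fusion category with a forgetful tensor functor to $\cC$. It contains an invertible object $\delta$ over $\one$ with $d_\delta=-1$. Each simple object of $\cC$ has exactly two lifts $X$ and $\delta\otimes X$, and its squared norm is $d_X^2$. Thus $\dim$ and $\FP$ both double. If $\cC$ is braided, so are the action, $\tilde\cC$ and the forgetful functor.

If $\cC$ is spherical, its center $\cZ(\cC)$ is modular, with central charge $1$, global dimension $\dim(\cC)^2$ and Frobenius-Perron dimension $\FP(\cC)^2$. Let $F:\cZ(\cC)\to\cC$ be the forgetful functor and $I$ its adjoint. Then $Y\otimes I(\one)\cong I(F(Y))$ for $Y\in\cZ(\cC)$, and $\dim(I(V))=d_V\dim(\cC)$ for $V\in\cO(\cC)$. By \cite[Theorem 2.5]{Ost}, the twist satisfies
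\begin{equation}\label{trace}
\theta_{I(\one)}=\id\qquad\text{and}\qquad\Tr(\theta_{I(V)})=0\quad\text{for simple }V\not\cong\one.
\end{equation}

\subsection{Modular tensor categories}

In a braided fusion category, the double braiding of an invertible object $J$ with a simple object $X$ is a scalar $b(J,X)$. Given a spherical structure, the double braiding acts on $\Hom(Z,X\otimes Y)$ by $\theta_Z/(\theta_X\theta_Y)$ for simple $X,Y,Z$. Hence $\theta_{J\otimes X}=b(J,X)\theta_J\theta_X$, and the trace of the double braiding on $X\otimes Y$ is
\begin{equation}\label{balance}
\tilde s_{X,Y}=\theta_X^{-1}\theta_Y^{-1}\sum_ZN_{XY}^Z\theta_Zd_Z.
\end{equation}
The sum $\sum_Xd_X\tilde s_{X,Y}$ equals $d_Y\dim(\cC)$ if $Y$ is in the symmetric center, and $0$ otherwise \cite[Section 2]{Mug}.

Now let $\cC$ be modular, and put $s:=\tilde s/\sqrt{\dim(\cC)}$ and $\xi(\cC):=\sum_X\theta_Xd_X^2/\sqrt{\dim(\cC)}$. The maps $h_Y(X):=s_{X,Y}/s_{\one,Y}$, for $Y\in\cO(\cC)$, are distinct and exhaust the characters of $K(\cC)$. One of them is $\FP$. Following \cite{Gan}, we call the corresponding simple object $o$. Since $s$ is unitary,
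\begin{equation}\label{o}
s_{X,o}=\FP(X)s_{\one,o}\qquad\text{and}\qquad s_{\one,o}^2=1/\FP(\cC).
\end{equation}
If $\cC$ is pseudounitary with its canonical spherical structure, then $o=\one$. From (\ref{balance}) one gets
\begin{equation}\label{gauss}
\sum_X\theta_Xd_Xh_Y(X)=\theta_Y^{-1}\xi(\cC)\sqrt{\dim(\cC)}.
\end{equation}
For invertible $J$ we have $h_{J\otimes Y}(X)=b(J,X)h_Y(X)$. The map $J\mapsto b(J,-)$ is an isomorphism from the group of invertible objects onto the character group of the universal grading group \cite[Theorem 6.3]{GN}.

Each $\sigma\in\Gal(\Qb/\Q)$ permutes $\cO(\cC)$ by $\sigma\circ h_Y=h_{\hat\sigma(Y)}$. Fix a cube root $\gamma$ of $\xi(\cC)$, and let $t_X$ be the root of unity $\theta_X/\gamma$. By \cite{CG94} and \cite[Theorem II(iii)]{DLN},
\begin{equation}\label{galois}
\sigma(s_{X,Y})=\pm s_{\hat\sigma(X),Y}\qquad\text{and}\qquad\sigma^2(t_X)=t_{\hat\sigma(X)}.
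\end{equation}

\begin{example}\label{sl2}
For $\kappa\geq3$ let $\cA_\kappa:=\cC(\mathfrak{sl}_2,\kappa-2)$, a unitary modular tensor category. Its dimensions $\sin(j\pi/\kappa)/\sin(\pi/\kappa)$, $0<j<\kappa$, generate $\LL=\Q_{2\kappa}$, which equals $\Q_\kappa$ for odd $\kappa$. Also $\FP(\cA_\kappa)=\kappa/(1-\cos(2\pi/\kappa))$, so $\K_0=\Q_\kappa$. The central charge is
\[
\xi(\cA_\kappa)=\exp\left(2\pi i\,\frac{3(\kappa-2)}{8\kappa}\right).
\]
Its order is $8\kappa/\gcd(3,\kappa)$ if $\kappa$ is odd, and $4\kappa$ if $\kappa$ is a power of $2$.
\end{example}

\subsection{Witt groups}

Nondegenerately braided fusion categories $\cC$ and $\cD$ have the same class in $\cW$ if $\cC\boxtimes\cZ(\cA)\simeq\cD\boxtimes\cZ(\cA')$ for some fusion categories $\cA,\cA'$. Equivalently, $\cC\boxtimes\cD^{\mathrm{rev}}$ is the center of a fusion category \cite[Section 5]{DMNO}. Our description of $\cW_\K$ agrees with the original definition by \cite[Lemma 4.6]{GS}.

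Braided fusion categories with symmetric center $\mathrm{sVec}$ are called slightly degenerate, and have a Witt group $s\cW$. Let $s\cW_\K$ consist of the classes having a representative with Frobenius-Perron dimension in $\K$. The homomorphism $S:\cW\to s\cW$, $[\cC]\mapsto[\cC\boxtimes\mathrm{sVec}]$, has kernel $\cW_{Ising}\cong\Z/16\Z$, which is generated by $[\cA_4]$ \cite[Section 5.3]{DNO}. We will also use the relation $[\cA_8]^2=[\cA_4]^3$ \cite[Section 6.4]{DMNO}.

\section{The main lemma and categorical dimensions}

\subsection{The main lemma}

\begin{lem}\label{main}
Let $\cC$ be a modular tensor category, $\sigma\in\Gal(\Qb/\Q)$ and $J:=\hat\sigma(\one)$.
\begin{itemize}
\item[(a)] $\FP(J)^2=\FP(\cC)/\sigma(\FP(\cC))$.
\item[(b)] If $\sigma$ fixes $\K_0$, then $J$ is invertible and $\sigma(d_X)=b(J,X)d_X=\pm d_X$ for all $X\in\cO(\cC)$.
\item[(c)] If $\sigma$ fixes $\K_0$, then $\sigma^2(t_\one)=\pm t_\one$ and $\sigma^2(t_o)=\pm t_o$.
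\end{itemize}
\end{lem}

\begin{proof}
By (\ref{galois}) and (\ref{o}), $\sigma(s_{\one,o})=\pm s_{J,o}=\pm\FP(J)s_{\one,o}$. Squaring gives (a).

Suppose $\sigma$ fixes $\K_0$. Then $\FP(J)=1$, so $J$ is invertible and $\sigma(d_X)=h_J(X)=b(J,X)d_X$. The root of unity $b(J,X)$ is real because $d_X$ is totally real. This proves (b).

As $b(J,-)$ takes values $\pm1$, we have $J\otimes J\cong\one$. Since $d_J=\pm1$ is fixed by $\sigma$, part (b) gives $b(J,J)=1$. Hence $1=\theta_{J\otimes J}=\theta_J^2$, and $\sigma^2(t_\one)=t_J=\pm t_\one$.

For simple $X$ we have $\FP(X)^2\in\K_0$ by \cite[Proposition 2.4]{GS}, so $\sigma(\FP(X))=\epsilon(X)\FP(X)$ with $\epsilon(X)=\pm1$. Apply $\sigma$ to $\FP(X)\FP(Y)=\sum_ZN_{XY}^Z\FP(Z)$. Positivity forces $\epsilon(Z)=\epsilon(X)\epsilon(Y)$ whenever $N_{XY}^Z\neq0$. So $\epsilon$ is a character of the universal grading group, and $\epsilon=b(J',-)$ for an invertible object $J'$ with $J'\otimes J'\cong\one$. Then $\sigma\circ h_o=h_{J'\otimes o}$, that is, $\hat\sigma(o)=J'\otimes o$. As before $b(J',J')=\epsilon(J')=1$, so $\theta_{J'}=\pm1$. Therefore $\sigma^2(t_o)=\epsilon(o)\theta_{J'}t_o=\pm t_o$.
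\end{proof}

\subsection{Categorical dimensions}

The dimensional grading of \cite[Proposition 2.8]{GS} has a counterpart for categorical dimensions over the same base field $\K_0$.

\begin{prop}\label{catdim}
Let $\cC$ be a fusion category. Then $|V|^2\in\K_0$ for all $V\in\cO(\cC)$, so $\dim(\cC)\in\K_0$. If $\cC$ is spherical, then $\K_0\subset\LL$, the group $\Gal(\LL/\K_0)$ is an elementary abelian $2$-group, and $\cC$ is faithfully graded by its dual. A simple object $V$ has trivial degree if and only if $d_V\in\K_0$.
\end{prop}

\begin{proof}
Passing to $\tilde\cC$ changes neither $\K_0$ nor the squared norms, so assume $\cC$ is spherical. Let $\sigma$ fix $\K_0$. It fixes $\FP(\cZ(\cC))$, so Lemma \ref{main}(b) applies to $\cZ(\cC)$ and $J=\hat\sigma(\one)$. Thus $\sigma$ fixes $\dim(\cZ(\cC))=\dim(\cC)^2$, and by total positivity it fixes $\dim(\cC)=\dim(I(\one))$. The summands of $I(\one)$ have trivial twist, so
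\[
\dim(\cC)=\sum_Y[I(\one):Y]\,b(J,Y)d_Y=\frac{\Tr(\theta_{J\otimes I(\one)})}{\theta_Jd_J}=\frac{\Tr(\theta_{I(F(J))})}{\theta_Jd_J}.
\]
By (\ref{trace}), $F(J)\cong\one$. The half-braiding of $J$ is therefore a tensor automorphism $\epsilon_\sigma$ of $\id_\cC$, and $b(J,Y)=\epsilon_\sigma(V)$ whenever $V$ is a summand of $F(Y)$. This holds for every simple summand $Y$ of $I(V)$. Applying $\sigma$ to $\dim(I(V))=d_V\dim(\cC)$ now gives
\[
\sigma(d_V)=\epsilon_\sigma(V)d_V=\pm d_V.
\]
Hence $d_V^2\in\K_0$.

All formal codegrees of $\cC$, including $\FP(\cC)$, lie in $\LL$ \cite[Corollary 2.15]{Ost}. The map $\sigma\mapsto\epsilon_\sigma$ embeds $\Gal(\LL/\K_0)$ in the group of $\pm1$-valued characters of the universal grading group. The dual surjection is the required grading.
\end{proof}

\section{The optimal central charge bound}

We first recall the standard description of $w(\K)$.

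\begin{lem}\label{arith}
A root of unity $\zeta$ satisfies $\sigma^2(\zeta)=\zeta$ for all $\sigma\in\Gal(\Qb/\K)$ if and only if $\zeta^{w(\K)}=1$.
\end{lem}

\begin{proof}
We may assume $\zeta$ has prime power order $p^a>1$. Write $\sigma(\zeta)=\zeta^\ell$. Put $n=p^a$ if $p$ is odd and $n=2^{a-1}$ if $p=2$. Then $\ell^2\equiv1\pmod{p^a}$ if and only if $\ell\equiv\pm1\pmod n$, that is, if and only if $\sigma$ fixes $\cos(2\pi/n)$. This holds for all $\sigma$ exactly when $n$ divides $p^{\nu_p(\K)}$.
\end{proof}

\begin{thm}\label{sharp}
Let $\K$ be a number field. As $\cC$ ranges over all modular tensor categories,
\begin{itemize}
\item[(a)] $\{\xi(\cC):\FP(\cC)\in\K\}=\mu_{2w(\K)/3}$, and
\item[(b)] $\{\xi(\cC):\dim(X)\in\K\text{ for all }X\in\cC\}=\mu_{w(\K)/3}$.
\end{itemize}
Every value is attained by a unitary category.
\end{thm}

\begin{proof}
Write $w=w(\K)$ and $\nu_p=\nu_p(\K)$, and recall that $\xi(\cC)=t_\one^{-3}$. If $\FP(\cC)\in\K$, then Lemma \ref{main}(c) allows us to apply Lemma \ref{arith} to $t_\one^2$ and $t_o^2$. This gives
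\begin{equation}\label{order}
t_\one^{2w}=t_o^{2w}=1,
\end{equation}
so $\xi(\cC)^{2w/3}=1$. If all dimensions lie in $\K$, then every $\sigma\in\Gal(\Qb/\K)$ fixes $h_\one$. Hence $\hat\sigma(\one)=\one$ and $\sigma^2(t_\one)=t_\one$, so $\xi(\cC)^{w/3}=1$.

Both sets are closed under multiplication, by taking Deligne products. It remains to find generators among the categories of Example \ref{sl2}. Take $\cA_\kappa$ with $\kappa=p^{\nu_p}$ for each odd prime $p$ with $\nu_p\geq1$; the prime $3$ is always among these. Their dimensions lie in $\K$, and their central charges generate a group of order
\[
8\cdot3^{\nu_3-1}\prod_{p\geq5}p^{\nu_p}.
\]
This proves (b) if $\nu_2=2$. If $\nu_2\geq3$, add $\kappa=2^{\nu_2-1}$, for which $\LL=\Q_{2^{\nu_2}}\subset\K$ and $\xi$ has order $2^{\nu_2+1}$. For (a), add $\kappa=2^{\nu_2}$, for which $\K_0=\Q_{2^{\nu_2}}\subset\K$ and $\xi$ has order $2^{\nu_2+2}$.
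\end{proof}

\begin{cor}\label{tight}
Let $N$ be the exponent of $\Gal(\LL/\Q)$ for some modular tensor category $\cC$; for example, the exponent of any $\Gal(\Q_n/\Q)$. Then there is a modular tensor category with the same exponent whose central charge has order exactly $f(2N)/3$.
\end{cor}

\begin{proof}
Every $\Q_n$ occurs as $\LL$ in Example \ref{sl2}. Let $m=f(2N)$, and let $\mathbb{F}$ be the subfield of $\Q(\mu_m)$ fixed by all automorphisms of order at most $2$. Its Galois group is isomorphic to the group of squares in $(\Z/m\Z)^\times$, so it has exponent dividing $N$. Thus the compositum $\K$ of $\mathbb{F}$ and $\LL$ has Galois group of exponent $N$, and $m$ divides $w(\K)$ by Lemma \ref{arith}. By Theorem \ref{sharp}(b) there is a modular $\cD$ with dimensions in $\K$ such that $\xi(\cC)\xi(\cD)$ generates $\mu_{m/3}$. The dimensions of $\cC\boxtimes\cD$ generate a field between $\LL$ and $\K$, whose Galois group has exponent $N$.
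\end{proof}

\begin{note}
For $N=3$ the order attained is $f(6)/3=168$. The table in \cite[Section 3]{GS} lists $56$, which is too small: $\cA_9$ has $N=3$ and central charge of order $24$.
\end{note}

\begin{example}\label{global}
Every root of unity is the central charge of a modular tensor category of integer global dimension. Indeed, such central charges form a group. Given a modular $\cC$, let $\cD$ be a product of Galois conjugates of $\cC$, one for each conjugate of $\dim(\cC)$ other than $\dim(\cC)$ itself. Both $\cC\boxtimes\cD$ and $\cC^{\mathrm{rev}}\boxtimes\cD$ have integer global dimension, and the quotient of their central charges is $\xi(\cC)^2$. By Theorem \ref{sharp}, $\xi(\cC)$ can be any root of unity.
\end{example}

\section{Central charge on the Witt group}

\subsection{A Gauss sum without a spherical structure}

Let $\cC$ be a braided fusion category with Drinfeld isomorphism $u_X:X\to X^{**}$. The trace of $u_X$ is defined without a pivotal structure. Let $\upsilon(X)$ be its complex conjugate. The function $\upsilon$ is additive and is preserved by braided tensor functors. For any spherical structure, $\upsilon(X)=\theta_Xd_X$ on simple objects \cite[Section 8.10]{EGNO}. By lifting to $\tilde\cC$ we see that, for simple $X$ and invertible $J$,
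\begin{equation}\label{ups}
\upsilon(X^*)=\upsilon(X)\neq0\qquad\text{and}\qquad\upsilon(J\otimes X)=b(J,X)\upsilon(J)\upsilon(X).
\end{equation}
In $K(\cC)\otimes\mathbb{C}$, define $P_\cC:=\sum_X\upsilon(X)X$ and $\overline{P}_\cC:=\sum_X\overline{\upsilon(X)}X$.

\begin{lem}\label{P}
If $\cC$ is nondegenerately braided, then $\overline{P}_\cC P_\cC=\dim(\cC)\one$.
\end{lem}

\begin{proof}
We compute in $\tilde\cC$. By (\ref{balance}), the coefficient of $Z$ in $\overline{P}_{\tilde\cC}P_{\tilde\cC}$ is
\[
\sum_X\theta_X^{-1}d_X\sum_YN_{X^*Z}^Y\theta_Yd_Y=\theta_Z\sum_Xd_X\tilde s_{X^*,Z}.
\]
This is $\upsilon(Z)\dim(\tilde\cC)$ for $Z$ in the symmetric center, and $0$ otherwise. As $\cC$ is nondegenerate, the simple objects of the symmetric center are the two lifts $\one,\delta$ of the unit. Both have $\upsilon=1$. So $\overline{P}_{\tilde\cC}P_{\tilde\cC}=2\dim(\cC)(\one+\delta)$. The forgetful functor sends the left side to $4\overline{P}_\cC P_\cC$ and the right side to $4\dim(\cC)\one$.
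\end{proof}

For nondegenerately braided $\cC$ we set
\[
\eta(\cC):=\frac{\FP(P_\cC)}{\sqrt{\dim(\cC)}}=\frac{1}{\sqrt{\dim(\cC)}}\sum_{X\in\cO(\cC)}\upsilon(X)\FP(X).
\]
This is multiplicative under $\boxtimes$, and $|\eta(\cC)|=1$ by Lemma \ref{P}. If $\cC$ is modular, (\ref{gauss}) gives
\begin{equation}\label{eta}
\eta(\cC)=\xi(\cC)\theta_o^{-1}.
\end{equation}

\subsection{Modular covers}

\begin{defi}
A \emph{double cover} of a nondegenerately braided fusion category $\cC$ is a nondegenerately braided fusion category $\cN$ with a Tannakian subcategory $\langle\delta\rangle\simeq\mathrm{Rep}(\Z/2\Z)$, such that the de-equivariantization of the centralizer of $\delta$ is braided equivalent to $\cC$. A \emph{modular cover} is a double cover with a spherical structure in which $d_\delta=-1$.
\end{defi}

The following facts about double covers are standard \cite[Sections 3 and 4]{DGNO}, \cite[Section 5]{DMNO}. The sign $b(\delta,-)$ defines a faithful grading $\cN=\cN_0\oplus\cN_1$ into \emph{even} and \emph{odd} objects, and the centralizer of $\cN_0$ is $\langle\delta\rangle$. There is a surjective braided tensor functor $G:\cN_0\to\cC$ with
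\begin{equation}\label{G}
\Hom(G(X),G(Y))\cong\Hom(X,Y)\oplus\Hom(X,\delta\otimes Y).
\end{equation}
One has $[\cN]=[\cC]$ in $\cW$, and $\FP(\cN)=2\FP(\cN_0)=4\FP(\cC)$. Finally $\upsilon(\delta)=1$ because $G(\delta)\cong\one$, so (\ref{ups}) gives
\begin{equation}\label{sign}
\upsilon(\delta\otimes X)=\upsilon(X)\text{ for even }X,\qquad\upsilon(\delta\otimes X)=-\upsilon(X)\text{ for odd }X.
\end{equation}
In particular $\delta\otimes X\not\cong X$ for odd simple $X$.

Pivotal structures on graded extensions are studied in general in \cite{CJNPRSY}. In the next proof, (\ref{sign}) and Lemma \ref{P} let us remove the obstructions directly.

\begin{thm}\label{cover}
Every nondegenerately braided fusion category $\cC$ has a modular cover. Hence $\cC$ is Witt equivalent to a modular tensor category of Frobenius-Perron dimension $4\FP(\cC)$.
\end{thm}

\begin{proof}
A braided action of a finite group $H$ on $\cC$ extends to a faithfully graded braided $H$-crossed extension of $\cC$ when an obstruction in $H^4(H,\mathbb{C}^\times)$ vanishes \cite[Theorems 1.3 and 7.12]{ENO10}. The equivariantization of this extension is nondegenerate, and the centralizer of $\mathrm{Rep}(H)$ in it is $\cC^H$ \cite[Section 4.4]{DGNO}. Apply this to the double dual action. As $H^4(\Z/2\Z,\mathbb{C}^\times)=0$, we obtain a double cover $\cN$ with $\cN_0=\tilde\cC$. We must extend the spherical structure of $\tilde\cC$ to $\cN$.

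By semisimplicity there is a natural isomorphism $\psi_X:X\to X^{**}$ on $\cN$, not necessarily monoidal, which restricts to the spherical structure of $\cN_0$. Suppressing coherence isomorphisms, put $\omega_{X,Y}:=\psi_{X\otimes Y}^{-1}(\psi_X\otimes\psi_Y)$. This is a natural automorphism of $X\otimes Y$, and it is the identity when $X$ and $Y$ are even. The double dual is a braided tensor functor, so, writing $c$ for the braiding,
\begin{align}
\omega_{X\otimes Y,Z}(\omega_{X,Y}\otimes\id_Z)&=\omega_{X,Y\otimes Z}(\id_X\otimes\omega_{Y,Z}),\label{cocycle}\\
c_{X,Y}\,\omega_{X,Y}&=\omega_{Y,X}\,c_{X,Y}.\label{braid}
\end{align}

\emph{Step 1: we can make $\omega$ trivial when one argument is even.} By (\ref{cocycle}), the maps $\omega_{V,X}$, with $V$ even and $X$ odd, make the identity functor of $\cN_1$ into a left $\cN_0$-module functor. The $\cN_0$-bimodule category $\cN_1$ is invertible, so each of its left module endofunctors is isomorphic to $-\otimes Z$ for some $Z\in\cN_0$ \cite[Proposition 4.2 and Theorem 6.1]{ENO10}. Thus there are natural isomorphisms $\phi_X:X\to X\otimes Z$, for odd $X$, with
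\begin{equation}\label{phi}
\phi_{V\otimes X}\,\omega_{V,X}=\id_V\otimes\phi_X.
\end{equation}
Comparing Frobenius-Perron dimensions shows that $Z$ is invertible.

Let $m_{V,X}:=c_{X,V}c_{V,X}$, which commutes with $\omega_{V,X}$ by (\ref{braid}). Using the naturality of $m$, then (\ref{phi}), then the naturality of $\phi$, we find
\begin{align*}
m_{V,X\otimes Z}(\id_V\otimes\phi_X)&=(\id_V\otimes\phi_X)m_{V,X}=\phi_{V\otimes X}\,m_{V,X}\,\omega_{V,X}\\
&=(m_{V,X}\otimes\id_Z)(\id_V\otimes\phi_X).
\end{align*}
For simple $V$ the hexagon axioms give $m_{V,X\otimes Z}=b(Z,V)\,m_{V,X}\otimes\id_Z$. So $Z$ centralizes $\cN_0$, and is $\one$ or $\delta$. It is not $\delta$, since $\delta$ fixes no odd simple object. Hence $\phi$ is a natural automorphism of $\id_{\cN_1}$. Replace $\psi_X$ by $\psi_X\phi_X^{-1}$ for odd $X$. Now $\omega_{V,X}=\id$ by (\ref{phi}), and $\omega_{X,V}=\id$ by (\ref{braid}).

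\emph{Step 2: we can make $\psi$ pivotal.} For odd $X,Y,X'$, Equation (\ref{cocycle}) now reads $\omega_{X,Y}\otimes\id_{X'}=\id_X\otimes\omega_{Y,X'}$. Using this twice gives
\[
\omega_{X,Y}\otimes\id_{X'\otimes Y'}=\id_{X\otimes Y}\otimes\omega_{X',Y'}
\]
for all odd $X,Y,X',Y'$. The map $\mathrm{End}(U)\otimes_{\mathbb{C}}\mathrm{End}(U')\to\mathrm{End}(U\otimes U')$ is injective in any fusion category. So $\omega_{X,Y}=\lambda\,\id$ for a scalar $\lambda$ independent of the odd objects $X,Y$. Multiplying $\psi$ by $\lambda^{-1/2}$ on $\cN_1$ makes $\omega$ trivial everywhere.

\emph{Step 3: $\psi$ is spherical.} The function $d(X):=\Tr(\psi_X)$ is a character of $K(\cN)$, and is nonzero on simple objects. For odd simple $X,Y$, the sphericality of $\cN_0$ gives $d(X)d(Y)=d(X^*)d(Y^*)$. Hence $d(X^*)=r\,d(X)$ for all odd $X$, with a fixed sign $r$. Consider
\[
d(P_\cN)=\sum_{X\in\cO(\cN_0)}\upsilon(X)d(X)+\sum_{X\in\cO(\cN_1)}\upsilon(X)d(X).
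\]
The first sum is zero, because $X\mapsto\delta\otimes X$ changes the sign of each term. If $r=-1$, then $X\mapsto X^*$ does the same in the second sum. But $P_\cN$ is invertible by Lemma \ref{P}, so $d(P_\cN)\neq0$. Therefore $r=1$.
\end{proof}

\begin{lem}\label{compare}
Let $\cN$ be a modular cover of $\cC$. Then $\eta(\cN)=\eta(\cC)$. If $\cC$ is modular, with any spherical structure, then $\xi(\cN)^4=\xi(\cC)^4$.
\end{lem}

\begin{proof}
By (\ref{sign}), the odd objects contribute $0$ to $\FP(P_\cN)$. The surjective tensor functor $G$ sends $\sum_{X\in\cO(\cN_0)}\FP(X)X$ to $2\sum_{V\in\cO(\cC)}\FP(V)V$ \cite[Section 6.2]{EGNO}. Applying $\upsilon$ gives $\FP(P_\cN)=2\FP(P_\cC)$. So $\eta(\cN)=\eta(\cC)$, as both have modulus $1$.

Now let $\cC$ be modular. For $X\in\cO(\cN_0)$ we have $d_{\delta\otimes X}=-d_X$, so $\delta\otimes X\not\cong X$, and $G(X)$ is simple by (\ref{G}). Since $\theta_{G(X)}d_{G(X)}=\upsilon(X)=\theta_Xd_X$, there is a sign $\epsilon(X)$ with $\theta_{G(X)}=\epsilon(X)\theta_X$ and $d_{G(X)}=\epsilon(X)d_X$. The functor $G$ is faithful and braided, so it preserves the scalar by which the double braiding acts on $\Hom(Z,X\otimes Y)$. Hence $\epsilon(Z)=\epsilon(X)\epsilon(Y)$ when $N_{XY}^Z\neq0$. The simple objects with $\epsilon=1$ thus span a fusion subcategory $\cD\subset\cN_0$. Since $\epsilon(\delta)=-1$, Equation (\ref{G}) shows that $G:\cD\to\cC$ is an equivalence, and it preserves twists and dimensions.

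By \cite[Theorem 4.2]{Mug}, $\cN\simeq\cD\boxtimes\cD'$, where the centralizer $\cD'$ is modular. It has Frobenius-Perron dimension $4$ and contains $\delta$. Its odd part has Frobenius-Perron dimension $2$ and contains nonisomorphic simple objects $Y$ and $\delta\otimes Y$, which must be invertible. As $d_{Y\otimes Y}=1\neq d_\delta$, we have $Y\otimes Y\cong\one$, so $\theta_Y^4=b(Y,Y)^{-2}=1$. The twists of $\one,\delta,Y,\delta\otimes Y$ are $1,-1,\theta_Y,\theta_Y$. Therefore $\xi(\cD')=\theta_Y$ and $\xi(\cN)=\theta_Y\xi(\cC)$.
\end{proof}

\subsection{The extension and its image}

\begin{thm}\label{witt}
\leavevmode
\begin{itemize}
\item[(a)] Central charge extends from the pseudounitary classes to a homomorphism $\Xi:\cW\to\mathbb{C}^\times$ such that $\Xi(\cW_\K)=\mu_{2w(\K)/3}$ for every number field $\K$. It is given on each modular tensor category $\cM$ by $\Xi([\cM])=\xi(\cM)\theta_o^3$.
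\item[(b)] If $\cM$ is modular and $[\cM]\in\cW_\K$, then $\xi(\cM)\in\mu_{2w(\K)/3}$, whether or not $\FP(\cM)\in\K$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\cA$ be a fusion category. The center of an equivariantization $\cA^H$ contains a Tannakian subcategory $\mathrm{Rep}(H)$, lying over $\mathrm{Rep}(H)\subset\cA^H$, whose centralizer de-equivariantizes to $\cZ(\cA)$ \cite[Proposition 2.10]{ENO11}. So $\cZ(\tilde\cA)$ is a modular cover of $\cZ(\cA)$. It has $\xi=1$. It also has $\eta=1$, because adjunction and (\ref{trace}) give
\[
\sum_{Y\in\cO(\cZ(\tilde\cA))}\theta_Yd_Y\FP(Y)=\sum_{V\in\cO(\tilde\cA)}\FP(V)\Tr(\theta_{I(V)})=\dim(\tilde\cA).
\]
By Lemma \ref{compare}, $\eta(\cZ(\cA))=1$, and $\xi(\cZ(\cA))^4=1$ for every spherical structure on $\cZ(\cA)$.

The first equality shows that $\eta$ is a homomorphism on $\cW$. The second, applied to $\cM_1\boxtimes\cM_2^{\mathrm{rev}}$, shows that Witt equivalent modular categories $\cM_1,\cM_2$ have the same $\xi^4$. Every class contains a modular category by Theorem \ref{cover}, so $\xi^4$ is a homomorphism on $\cW$ as well. Define $\Xi:=\xi^4\eta^{-3}$. By (\ref{eta}), for modular $\cM$,
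\[
\Xi([\cM])=\xi(\cM)\theta_o^3=(t_o/t_\one^2)^3.
\]
This is $\xi(\cM)$ when $o=\one$, so $\Xi$ extends the central charge of pseudounitary classes.

By Theorem \ref{cover}, each class in $\cW_\K$ contains a modular category $\cN$ with $\FP(\cN)\in\K$. Then (\ref{order}) gives $\Xi([\cN])^{2w(\K)/3}=1$. The unitary examples of Theorem \ref{sharp}(a) give every value, which proves (a). For (b), choose such an $\cN$ in the class of $\cM$. Then $\xi(\cM)^4=\xi(\cN)^4$ and $4$ divides $2w(\K)/3$, so the claim follows from Theorem \ref{sharp}(a) for $\cN$.
\end{proof}

\begin{cor}\label{split}
For every number field $\K$ the sequence $1\to\cW_{Ising}\to\cW_\K\to s\cW_\K\to1$ is exact. It splits if and only if $\sqrt2\notin\K$.
\end{cor}

\begin{proof}
Clearly $\ker S=\cW_{Ising}\subset\cW_\K$ and $S(\cW_\K)\subset s\cW_\K$. Let $\cB$ be slightly degenerate with $\FP(\cB)\in\K$. By the main theorem of \cite{JFR}, $\cB$ is the centralizer of its symmetric center inside some nondegenerately braided $\cC$, and $\FP(\cC)=2\FP(\cB)$. Let $e$ denote the nontrivial simple object of $\mathrm{sVec}$. The local modules over the \'etale algebra $\one\oplus(e\boxtimes e)$ in $\cC\boxtimes\mathrm{sVec}$ form a category equivalent to $\cB$. Thus $S([\cC])=[\cB]$ \cite[Section 5]{DNO}, and the sequence is exact.

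If $\sqrt2\notin\K$, then $\nu_2(\K)=2$, and the $2$-primary part of $\mu_{2w(\K)/3}$ is $\mu_{16}$. Composing $\Xi$ with the projection to this part gives a homomorphism $\cW_\K\to\mu_{16}$. It is an isomorphism on $\cW_{Ising}$, because $\xi(\cA_4)$ has order $16$. So the sequence splits.

If $\sqrt2\in\K$, then $[\cA_8]\in\cW_\K$, and its square $[\cA_4]^3$ generates $\cW_{Ising}$. A retraction $\cW_\K\to\cW_{Ising}$ would make a generator of a cyclic group of order $16$ a square in that group, which is impossible.
\end{proof}

\section{Discussion}

\paragraph{Dimension fields.} Theorem \ref{sharp} accounts for all categories whose dimension field is contained in $\K$. It does not say which fields are equal to some $\K_0$. It does show that the categories $\cC(\mathfrak{sl}_2,k)$ already produce every central charge that a field allows, so new dimension fields cannot be recognized by their central charges. The following problem, implicit in \cite[Section 6]{GS}, is left open.

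\begin{question}
Is every real abelian number field equal to $\Q(\FP(\cC))$ for some modular tensor category $\cC$?
\end{question}

\paragraph{The Witt group.} Theorem \ref{cover} gives a spherical structure on a double cover of $\cC$; we make no claim that $\cC$ itself has one. The homomorphism $\eta$ is defined directly on $\cC$, and it too extends the pseudounitary central charge. On modular categories $\eta=(t_\one^2t_o)^{-1}$, so (\ref{order}) and Theorems \ref{sharp} and \ref{cover} give
\[
\mu_{2w(\K)/3}\subset\eta(\cW_\K)\subset\mu_{2w(\K)}.
\]

\begin{question}
For which number fields $\K$ is $\eta(\cW_\K)$ the larger of these two groups?
\end{question}

\end{document}
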